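\documentclass[aps,prd,preprintnumbers]{revtex4}

\usepackage{amsmath}
\usepackage{bm}
\newcommand{\vect}[1]{\bm{#1}}
\newcommand{\MeV}{\mathrm{MeV}}
\newcommand{\keV}{\mathrm{keV}}
\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\fm}{\mathrm{fm}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\dK}{\Delta K}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{How deeply must the bottom partner of X(3872) be bound?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a molecular $X(3872)$ forces a minimum binding energy on its bottom partner, whatever the form of the short-range force, provided that this force does not depend on the heavy flavour. For forces of range $R$ we find the set of possible binding energies exactly; the bottom state is always deeper than the charm state by more than $10.8\ \MeV\times(1\ \fm/R)^2$. With static one pion exchange, any cutoff above $0.8\ \GeV$ and an arbitrary core inside $1\ \fm$, we prove that a charm binding energy of $0.16\ \MeV$ implies at least $6.5\ \MeV$ in $B\bar{B}^*$. The argument also covers the exotic $cc$ and $bb$ systems, and gives the optimal criterion for a bottom state to bind when its charm analogue does not.
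\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

If the $X(3872)$ is a $D\bar{D}^*$ molecule, it is natural to expect a $1^{++}$ partner $X_b$ below the $B\bar{B}^*$ threshold. Tornqvist\cite{Tornqvist} predicted both states from one pion exchange. Suzuki\cite{Suzuki} and Liu et al.\cite{Liu} stressed that this force differs between the two systems, because the $D^*-D$ splitting is close to the pion mass. Thomas and Close\cite{TC} compared these treatments and solved the coupled channel problem. They found that the $X(3872)$ can bind and that $B\bar{B}^*$ and exotic states are possible, but that the energies depend strongly on the cutoff $\Lambda$. Their $B\bar{B}^*$ state ranges from unbound to more than $300\ \MeV$ below threshold.

It is now understood that pion exchange has to be accompanied by a short-range force\cite{Baru15}, which can be fitted to the $X(3872)$ and then carried over to bottom. In this way Nieves and Pavon Valderrama\cite{NV} obtained $B\bar{B}^*$ bound states. Guo et al.\cite{Guo13} found, with pions included, $X_b$ masses of $10584$ and $10567\ \MeV$ for $\Lambda=0.5$ and $1\ \GeV$. Chen et al.\cite{Chen26} have recently used dynamical pions and find binding of several tens of MeV, again sensitive to the cutoff. By contrast, AlFiky et al.\cite{AlFiky} scaled the force as $1/m_Q$ and obtained a state almost at threshold. Born--Oppenheimer calculations\cite{Alasiri,Scirpa,Zhang26} model or fit the short-range potential and can include mixing with quarkonium; their results run from a few MeV to about $100\ \MeV$.

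Baru et al.\cite{Baru19} explained why the cutoff dependence persists: no renormalisable effective theory of the mesons relates the charm and bottom binding energies. They noted that a relation would follow if the potential were known in full, and their conclusion remains the accepted one\cite{Dai,Zhang26}. What holds for every flavour independent potential is that binding increases with mass\cite{QuiggRosner,Ader}. That statement does not say by how much, and it does not apply as it stands to pion exchange, which is not flavour independent.

The purpose of this paper is to show that knowing the \emph{range} of the unknown force is enough to give a quantitative relation, in the form of an inequality. For finite-range forces the inequality is the best possible. We then extend it to the coupled channel pion potential of Ref.\ \cite{TC}, so that the conclusion that bottom states can bind for some cutoffs is replaced by a minimum depth which holds for all reasonable cutoffs and all cores at once. We have not found either inequality in the literature. The closest idea is Wigner's bound\cite{Wigner,Phillips}, which uses the range to limit the dependence on energy; here it limits the dependence on mass. The existence of the charm state is our input, and we do not attempt to derive it.

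In Section \ref{sec:Basics} we define the Hamiltonians and state our assumptions. We derive the inequality in Section \ref{sec:Bound}, and show in Section \ref{sec:Finite} that it is optimal for forces of finite range. In Section \ref{sec:Applications} we verify the assumptions for pion exchange and apply the result to $B\bar{B}^*$, to the exotic $BB^*$ system and to channels that are unbound in charm. Section \ref{sec:Conclusions} contains our conclusions and the limits of their validity. All the numbers follow from evaluating elementary functions.

\section{Basics}
\label{sec:Basics}

\subsection{Hamiltonian and conventions}

We fix the total quantum numbers and collect the radial wavefunctions of any finite number of two-meson channels in a column $u(r)$, with $u(0)=0$ and $|u|^2\equiv u^\dagger u$. The channels may differ in charge, spin and orbital angular momentum. For heavy flavour $Q=c,b$ the Hamiltonian is
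\be
\label{H}
H_Q = K_Q\left(-\frac{d^2}{dr^2}+\frac{\vect{L}^2}{r^2}\right)+V_Q(r)+U ,\qquad K_Q\equiv\frac{1}{2M_Q},
\ee
where $M_Q$ is the reduced mass, taken to be common to all channels, and $\vect{L}^2$ is diagonal with entries $L(L+1)$. The bounded Hermitian matrix $V_Q(r)$ contains the long-range forces and the channel thresholds, measured from the lowest one.

The core $U$ stands for everything that is not known. We assume that it is Hermitian, that it is the same for charm and bottom, and that its matrix elements depend only on the wavefunctions in $r\le R$. It may be non-local or momentum dependent, may mix channels, and may contain hard cores or surface terms. It need not be weak or attractive. We require only that the $H_Q$ are bounded below and have their continuum starting at threshold.

We write $E_c>0$ for the binding energy of a charm bound state and $-E_b$ for the bottom of the spectrum of $H_b$. With $M_c=967\ \MeV$ and $M_b=2651\ \MeV$,
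\be
\rho\equiv\frac{M_b}{M_c}=2.7415,\qquad K_c=20.133,\quad K_b=7.344,\quad \dK\equiv K_c-K_b=12.789\ \ \MeV\,\fm^2 .
\ee
Note that $\dK=(\rho-1)K_b$.

\subsection{Conditions on the long-range potential}

We need two matrix inequalities. The first limits the attraction outside the core:
\be
\label{I}
K_c\frac{\vect{L}^2}{r^2}+V_c(r)+E_c\ \ge\ K_c\left(\gamma_0^2-\frac{\ell^2}{r^4}\right)\qquad (r\ge R),
\ee
with constants $\gamma_0\ge0$ and $0\le\ell<\pi R$. The $r^{-4}$ form is the one produced in second order by a $1/r^3$ tensor force. The second limits the flavour dependence:
\be
\label{II}
V_b(r)-V_c(r)\ \le\ \dK\,\frac{\vect{L}^2}{r^2}+w(r),\qquad w(r)\equiv\frac{\alpha\,e^{-\mu_0 r}+\alpha'}{r}+w_0\qquad (r>0),
\ee
with $\alpha,\alpha',\mu_0,w_0\ge0$. Thresholds which lie lower in bottom than in charm, as the hyperfine and isospin splittings do, only help Equ.\ \ref{II}. We show in Section \ref{sec:Size} that pion exchange satisfies both conditions.

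\section{Lower Bound on the Binding Energy}
\label{sec:Bound}

Choose a wavenumber $k$ with $0<kR<\pi$ and define
\be
\label{defs}
h\equiv\frac{\alpha+\alpha'}{2\dK},\qquad \cE\equiv\dK\left(k^2-h^2+2hk\cot kR\right),\qquad \Gamma\equiv\sqrt{\rho\gamma_0^2+\cE/K_b},
\ee
\be
y_0(r)\equiv\frac1r-\frac{\ell}{r^2}\cot\frac{\ell}{r},\qquad p(r)\equiv\frac{\rho\,\ell^2}{r^3(4+2\Gamma r)} ,
\ee
with $y_0=0$ when $\ell=0$. Our main result is the following. \emph{Suppose that Equs.\ \ref{I} and \ref{II} hold, that $\cE>0$ and $\Gamma\ge\gamma_0+p(R)$, and that}
\be
\label{test}
(\rho-1)(k\cot kR-h)+\rho\gamma_0\ \ge\ \Gamma+\rho\,y_0(R)-p(R).
\ee
\emph{Then, for every core $U$ for which $H_c$ has a state bound by $E_c$,}
\be
\label{main}
E_b\ \ge\ E_c+\cE-w(R).
\ee

The idea is to use the exact charm wavefunction as a trial function for bottom, leaving it unchanged inside the core and damping it outside. The unknown $U$ then cancels. What remains is controlled by the elementary identity
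\be
\label{square}
|u'|^2+(\xi'+\xi^2)|u|^2=|u'-\xi u|^2+(\xi|u|^2)'\ \ge\ (\xi|u|^2)',
\ee
valid for any real function $\xi(r)$, which is the familiar device of Sturm comparison theory.

\subsection{Tail of the charm wavefunction}

Let $H_cu=-E_cu$ and put $y\equiv y_0-\gamma_0$. Since $y_0$ is the logarithmic derivative of $r\sin(\ell/r)$, we have $y_0'+y_0^2=-\ell^2/r^4$. Also $y_0\ge0$ for $r\ge R$, because $x\cot x\le1$ for $0<x<\pi$. Hence
\be
\label{ric1}
y'+y^2\le\gamma_0^2-\ell^2/r^4 .
\ee
Outside the core $u''=\mathcal{W}u$, where $K_c\mathcal{W}$ is the left side of Equ.\ \ref{I}. We multiply by $u^\dagger$, integrate from $r$ to infinity, and use Equs.\ \ref{I}, \ref{ric1} and \ref{square} in turn:
\be
-\mathrm{Re}\,u^\dagger u'(r)=\int_r^\infty\left(|u'|^2+u^\dagger\mathcal{W}u\right)\ge\int_r^\infty\left(|u'|^2+(y'+y^2)|u|^2\right)\ge-y(r)|u(r)|^2 .
\ee
Thus
\be
\label{tail}
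(|u|^2)'\le2y\,|u|^2\qquad(r>R).
\ee
This is all that we need to know about the shape of $u$.

\subsection{Trial function}

Put $z\equiv p-\Gamma$. From $-p'/p\le4/r$ we get $2\Gamma p-p'\le\rho\ell^2/r^4$, and so
\be
\label{ric2}
z'+z^2\ge\Gamma^2-\rho\,\ell^2/r^4 .
\ee
As $p$ is decreasing, $y-z\ge\Gamma-\gamma_0-p(R)\ge0$ for $r\ge R$. The trial function is
\be
\phi=\chi u,\qquad \chi=1\ \ (r\le R),\qquad \chi=\exp\left[-\int_R^r(y-z)\,dr'\right]\ \ (r>R).
\ee
The factor $\chi$ and its derivative are bounded, so $\phi$ is admissible. Equ.\ \ref{tail} becomes
\be
\label{tailphi}
(|\phi|^2)'\le2z\,|\phi|^2\qquad(r>R).
\ee

Now $|\phi'|^2=\mathrm{Re}\,(\chi^2u)'^\dagger u'+\chi'^2|u|^2$. Moreover $\langle\phi|U|\phi\rangle=\langle\chi^2u|U|u\rangle$, because $\chi=1$ on the core. The charm equation, projected on $\chi^2u$, therefore gives the standard localisation formula\cite{CFKS}
\be
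\langle\phi|H_c+E_c|\phi\rangle=K_c\int_0^\infty\chi'^2|u|^2\,dr .
\ee
The difference $H_b-H_c$ does not contain $U$, and by Equ.\ \ref{II} its expectation value is at most $\int(w|\phi|^2-\dK|\phi'|^2)\,dr$. Writing $E_*$ for the right side of Equ.\ \ref{main}, we obtain
\be
\label{J}
\frac{\langle\phi|H_b+E_*|\phi\rangle}{K_b}\le\int_0^\infty J\,dr,\qquad J\equiv\rho\,\chi'^2|u|^2-(\rho-1)|\phi'|^2+\frac{\cE+w(r)-w(R)}{K_b}\,|\phi|^2 .
\ee
It remains to show that this integral is not positive.

\subsection{Inside the core}

Take $\xi=k\cot kr-h$, for which $\xi'+\xi^2=-k^2+h^2-2hk\cot kr$. By the definitions in Equ.\ \ref{defs},
\be
\dK(\xi'+\xi^2)+\cE+w(r)-w(R)=G(r)-G(R),\qquad G(r)\equiv(\alpha+\alpha')\left(\frac1r-k\cot kr\right)-\alpha\,\frac{1-e^{-\mu_0r}}{r}.
\ee
Both terms of $G$ increase with $r$ for $kr<\pi$, so $G(r)\le G(R)$. Here $\phi=u$, and Equ.\ \ref{square} gives $J\le-(\rho-1)(\xi|u|^2)'$. There is no contribution from the origin, since $|u(r)|^2\le r\int_0^r|u'|^2$. Hence
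\be
\label{inner}
\int_0^RJ\,dr\le-(\rho-1)(k\cot kR-h)\,|u(R)|^2 .
\ee

\subsection{Outside the core}

Let $\eta\equiv\rho y-z$. We use $w(r)\le w(R)$, and $-|\phi'|^2\le z^2|\phi|^2-z(|\phi|^2)'$, which follows from $|\phi'-z\phi|^2\ge0$. This gives
\be
J+(\eta|\phi|^2)'\le\left[\rho(y-z)^2+(\rho-1)z^2+\eta'+\cE/K_b\right]|\phi|^2+\rho(y-z)(|\phi|^2)' .
\ee
The coefficient of $(|\phi|^2)'$ is non-negative, so Equ.\ \ref{tailphi} may be inserted. The terms then combine to
\be
J+(\eta|\phi|^2)'\le\left[\rho(y'+y^2)-(z'+z^2)+\cE/K_b\right]|\phi|^2\le0,
\ee
where the last step uses Equs.\ \ref{ric1} and \ref{ric2} and the definition of $\Gamma$. Therefore
\be
\label{outer}
\int_R^\infty J\,dr\le\eta(R)|u(R)|^2=\left[\Gamma+\rho\,y_0(R)-p(R)-\rho\gamma_0\right]|u(R)|^2 .
\ee
By Equ.\ \ref{test}, the sum of Equs.\ \ref{inner} and \ref{outer} is not positive. Thus $\langle\phi|H_b+E_*|\phi\rangle\le0$, and the variational principle proves Equ.\ \ref{main}.

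\section{Forces of Finite Range}
\label{sec:Finite}

\subsection{The optimal bound}

Suppose that there is no force beyond $R$, so that $V_Q$ contains only the thresholds. We can then take $\ell=0$, $w=0$ and $\gamma_0=\gamma_c\equiv\sqrt{E_c/K_c}$. Equ.\ \ref{test} is an equality when
\be
\label{sharp}
(\rho-1)\,k\cot kR+\rho\gamma_c=\Gamma,\qquad \Gamma^2=\rho\gamma_c^2+(\rho-1)k^2 .
\ee
There is exactly one root in $0<kR<\pi$: the left side of the first equation starts above $\Gamma$ and falls to $-\infty$, while $\Gamma$ rises. The condition $\Gamma\ge\gamma_c$ is automatic, and we find
\be
\label{Emin}
E_b\ \ge\ E_{\min}(R)\equiv E_c+\dK\,k^2=K_b\Gamma^2 .
\ee
For $\gamma_c\to0$ the root satisfies $\tan kR=\sqrt{\rho-1}$. It increases with $\gamma_c$, because $\partial\Gamma/\partial\gamma_c<\rho$. So for every $E_c>0$,
\be
\label{closed}
E_b-E_c\ >\ \frac{(\rho-1)\arctan^2\sqrt{\rho-1}}{2M_bR^2}=10.88\ \MeV\times\left(\frac{1\ \fm}{R}\right)^2 .
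\ee

Equ.\ \ref{Emin} cannot be improved. Consider one $S$-wave channel with a square well and an attractive shell,
\be
\label{extremal}
U(r)=-(E_c+K_ck^2)\,\theta(R-r)-K_c(k\cot kR+\gamma_c)\,\delta(r-R).
\ee
In charm at energy $-E_c$ the interior solution is $\sin kr$, and the shell joins it to $e^{-\gamma_cr}$. In bottom at energy $-E_{\min}$ the interior kinetic energy is $K_ck^2-\dK k^2=K_bk^2$, so the solution is again $\sin kr$. It joins to $e^{-\Gamma r}$ if $k\cot kR+\Gamma=\rho(k\cot kR+\gamma_c)$, which is Equ.\ \ref{sharp}. Neither function has a node, so both are ground states and $E_b=E_{\min}(R)$.

The same construction with any $R'<R$ is also an allowed core. Since $E_{\min}(R')$ is continuous and tends to infinity as $R'\to0$, we conclude that \emph{the values of $E_b$ compatible with given $E_c$ and $R$ are exactly those with $E_b\ge E_{\min}(R)$}. The absence of an upper limit is the cutoff dependence identified in Ref.\ \cite{Baru19}. The lower limit is the whole of the information that flavour symmetry and the range supply about $E_b$.

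\subsection{Channels that are unbound in charm}
\label{sec:Unbound}

Now let there be one $S$-wave channel at the lowest threshold, with scattering length $a<0$, and take $u$ to be the zero energy charm solution. Beyond $R$ this component is proportional to $r+|a|$ and all the others decrease in modulus. Equ.\ \ref{tail} therefore holds with $y=1/(r+|a|)$, for which $y'+y^2=0$.

We repeat Section \ref{sec:Bound} with $E_c=0$, $w=0$, $\cE=\dK k^2$ and $z=-\Gamma=-\sqrt{\rho-1}\,k$. Although $u$ is not normalisable, $\chi$ falls exponentially and every step goes through. The result is $E_b\ge\dK k^2$ whenever
\be
\label{unbound}
(\rho-1)\,k\cot kR\ \ge\ \sqrt{\rho-1}\,k+\frac{\rho}{R+|a|}.
\ee
This has a solution with $k>0$ precisely when
\be
\label{acrit}
|a|>\frac{R}{\rho-1}=0.574\,R ,
\ee
and in that case \emph{the bottom system must bind}. The criterion is optimal. A pure shell $-(\lambda K_c/R)\,\delta(r-R)$ with $0<\lambda<1$ has $|a|=\lambda R/(1-\lambda)$, and it binds in bottom only if $\rho\lambda>1$, which is Equ.\ \ref{acrit}.

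\section{Applications}
\label{sec:Applications}

\subsection{Normalisation}

We use the static pion potential of Ref.\ \cite{TC} for a pseudoscalar and a vector meson with $J^P=1^+$. Between charge channels $i$ and $j$, in the basis $L=0,2$, it is
\be
\label{Vpi}
V^\pi_{ij}=\frac{\kappa}{3}F_{ij}\left[C(r)\begin{pmatrix}1&0\\0&1\end{pmatrix}+T(r)\begin{pmatrix}0&-\sqrt2\\-\sqrt2&1\end{pmatrix}\right],\qquad C=\nabla^2(Y*\varrho),\quad T=\left(\frac{d^2}{dr^2}-\frac1r\frac{d}{dr}\right)(Y*\varrho).
\ee
Here $Y=e^{-\mu r}/r$ with $\mu^2=m_\pi^2-(m_V-m_P)^2$. When $\mu^2=-\tmu^2<0$ we keep the real part, $Y=\cos(\tmu r)/r$, as in that reference. Each element $ij$ has its own $\mu$, and the physical masses give
\be
|\mu_c^2|\le0.0514\ \fm^{-2},\qquad (0.64\ \fm^{-1})^2\le\mu_b^2\le0.452\ \fm^{-2}.
\ee
The symmetric flavour matrix $F$ has one entry of modulus 1 and one of modulus 2 in each row. We shall use nothing else about it. The estimates are therefore the same for $D\bar{D}^*$ and $DD^*$, and are unaffected by the questions of sign discussed in Ref.\ \cite{TC}.

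The form factor enters by convolution with a spherical density $\varrho(r)$. We allow any bounded, non-negative, non-increasing $\varrho$ whose Fourier transform is normalised to 1 at the pion pole. The usual $(\Lambda^2-m_\pi^2)^2/(\Lambda^2+\vect{q}^2)^2$ is of this kind and has $4\pi\varrho\le\frac12\Lambda^3e^{-\Lambda r}$. We take the same $\varrho$ for both flavours. In Ref.\ \cite{TC} the form factor depends on the four-momentum, which makes the effective cutoffs differ by one or two per cent; we do not retain this.

The strength is $\kappa=3V_0/m_\pi^3$ in the notation of Ref.\ \cite{TC}, and we fix it from the $D^*$ width. Equ.\ \ref{Vpi} corresponds to a vertex $\sqrt{4\pi\kappa}\,\vect{\sigma}\cdot\vect{q}\,\tau^a$, so that for a charged pion the spin-averaged square of the amplitude is $8\pi\kappa p_\pi^2/3$. Multiplying by the phase space $p_\pi/2\pi$,
\be
\Gamma(D^{*+}\to D^0\pi^+)=\tfrac43\,\kappa\,p_\pi^3 .
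\ee
The measured $56.5\ \keV$ with $p_\pi=39.4\ \MeV$\cite{PDG} gives $\kappa=5.3\ \MeV\,\fm^3$, or $5.7\ \MeV\,\fm^3$ if a recoil factor $m_{D^*}/m_D$ is included. We allow any $\kappa\le5.92\ \MeV\,\fm^3$, common to both flavours. The upper value is $V_0\simeq0.67\ \MeV$. It is close to the normalisation of Refs.\ \cite{Suzuki,Liu} and about half that adopted in Ref.\ \cite{TC}.

\subsection{Size of the Potentials}
\label{sec:Size}

From here on energies are in MeV and lengths in fm. In Appendix \ref{sec:Estimates} we show that $C=-4\pi\varrho+C_1$ and $T=T_0+T_1$, where $T_0$ does not depend on $\mu$, $0\le T_0\le3/r^3$, and
\be
\label{CT}
|C_1^b|\le\mu_b^2\frac{e^{-\mu_br}}{r},\qquad |T_1^b|\le\frac{\mu_b^2}{2r},\qquad |C_1^c|\le\frac{|\mu_c^2|}{r},\qquad |T_1^c|\le\frac{3|\mu_c^2|}{2r}.
\ee
The matrix $|F_{ij}|/3$ has norm 1. A central term with $\kappa|C|\le t$ in every element is therefore bounded by $t|u|^2$. A tensor term with $\kappa|T|\le t$ is bounded by $t(2\sqrt2|u_S||u_D|+|u_D|^2)$, where $u_S$ and $u_D$ are the $L=0$ and $L=2$ parts of $u$. We set the latter against a centrifugal term $g|u_D|^2$ using
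\be
\label{SD}
t\left(2\sqrt2|u_S||u_D|+|u_D|^2\right)-g|u_D|^2\le\frac{9t^2}{4g}\,|u|^2 .
\ee
To check this, subtract the left side from the right. The resulting $2\times2$ form has first diagonal entry $\lambda=9t^2/4g$ and determinant $(\lambda-t/2)^2$, and so is non-negative.

In $V_b-V_c$ the terms $\varrho$ and $T_0$, which carry the strong cutoff dependence, cancel. The tensor remainder has $t=1.795/r$, and with $g=6\dK/r^2$ the right side of Equ.\ \ref{SD} is less than $0.095|u|^2$. So Equ.\ \ref{II} holds for every allowed form factor with
\be
\label{wvalues}
\alpha=2.68\ \MeV\,\fm,\qquad \alpha'=0.31\ \MeV\,\fm,\qquad \mu_0=0.64\ \fm^{-1},\qquad w_0=0.095\ \MeV .
\ee

For Equ.\ \ref{I} we drop the non-negative thresholds and take $t=17.76/r^3+0.457/r$ and $g=6K_c/r^2$. This gives
\be
K_c\frac{\vect{L}^2}{r^2}+V_c\ \ge\ -\frac{5.88}{r^4}-\frac{0.303}{r^2}-\frac{0.305}{r}-0.004-4\pi\kappa\varrho .
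\ee
For $r\ge1\ \fm$ and $\Lambda\ge0.8\ \GeV$ the function $r^4\Lambda^3e^{-\Lambda r}$ decreases in both variables, so the last term is at most $3.43/r^4$ in magnitude. The maximum of $0.303r^2+0.305r^3-0.096r^4$ is $3.20$, at $r=2.92$. Hence
\be
\label{envelope}
K_c\frac{\vect{L}^2}{r^2}+V_c\ \ge\ -0.1-\frac{12.6}{r^4}\qquad(r\ge1\ \fm).
\ee
For $E_c\ge0.1\ \MeV$ and $R\ge1\ \fm$, Equ.\ \ref{I} thus holds with $\ell^2=\frac23\ \fm^2$ and any $\gamma_0$ such that $K_c\gamma_0^2\le E_c-0.1\ \MeV$.

\subsection{Application to $B\bar{B}^*$}

The existence of the $X_b$ requires no assumption about the range or the value of the cutoff. Take $u$ itself as the trial function, normalised to 1. We use $|u(r)|^2\le r\int|u'|^2$, as in Bargmann's bound\cite{Bargmann}, to get $\int|u|^2e^{-\mu_0r}/r\le\mu_0^{-1}\int|u'|^2$. The remaining kinetic energy controls the $\alpha'/r$ term through the ground state energy of hydrogen, and Equ.\ \ref{II} gives
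\be
\label{anyR}
E_b\ \ge\ E_c-w_0-\frac{\alpha'^2}{4(\dK-\alpha/\mu_0)}\ >\ E_c-0.1\ \MeV .
\ee
A recent analysis of the line shapes\cite{Ji} finds $E_c=0.16^{+0.07}_{-0.06}\ \MeV$. Any $E_c\ge0.1\ \MeV$ thus implies a $B\bar{B}^*$ bound state.

To bound its depth we take $E_c=0.16\ \MeV$, $\gamma_0=0.054\ \fm^{-1}$ and $R=1\ \fm$. Then $h=0.1169$, $y_0(R)=0.2328$ and $w(R)=1.818$. The choice $k=0.68\ \fm^{-1}$ gives $k\cot kR=0.8409$, $\cE=8.253$, $\Gamma=1.0639$ and $p(R)=0.2983$. The two sides of Equ.\ \ref{test} are $1.409$ and $1.404$, so the test is passed and
\be
\label{result}
E_b>6.5\ \MeV,\qquad m(X_b)<10598\ \MeV .
\ee
This holds for every $\Lambda\ge0.8\ \GeV$ and every core inside $1\ \fm$. It includes the tensor force, both charge channels and the different pion propagators in charm and bottom.

Other cases are given in Table \ref{Table:Results} of Appendix \ref{sec:Table}. For $E_c=0.1\ \MeV$ the bound is $5.3\ \MeV$, and enlarging the core to $1.4\ \fm\simeq1/m_\pi$ at $E_c=0.16\ \MeV$ gives $4.0\ \MeV$. The choice $\ell^2=2\ \fm^2$ leaves room for a further flavour independent local attraction of up to $27\ \MeV\,\fm^4/r^4$ outside this larger core, for instance from two pion exchange. The bound is then $2.4\ \MeV$.

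We do not claim that these values are optimal. However, the potential of Equ.\ \ref{extremal} satisfies the same two conditions, so no bound based on them can exceed $E_{\min}(R)$. For Equ.\ \ref{result} that limit is $13.3\ \MeV$.

The isospin of the state can also be fixed. Suppose that isospin is broken only by the gap $d>0$ between the charged and neutral thresholds, and let $H^{(0)}$ and $H^{(1)}$ be the isoscalar and isovector Hamiltonians at $d=0$. If the $X(3872)$ has no bound charged partner, then $H^{(1)}\ge0$. Decomposing its wavefunction,
\be
-E_c\|u\|^2=\langle u_0|H^{(0)}|u_0\rangle+\langle u_1|H^{(1)}|u_1\rangle+d\,\|u_{+-}\|^2\ \ge\ \langle u_0|H^{(0)}|u_0\rangle .
\ee
So $H^{(0)}$ has a state bound by at least $E_c$. Applying the inequality to that state shows that Equ.\ \ref{result} holds for an $I=0$ partner.

\subsection{Further Applications}

The exotic $DD^*$ channel, which Ref.\ \cite{TC} found hard to bind by pion exchange alone, contains the $T_{cc}^+$ with $E_c=0.36\ \MeV$\cite{LHCb}. Our estimates apply to it unchanged. For $R=1\ \fm$ the $BB^*$ partner is bound by more than $7.9\ \MeV$ with pions, and $E_{\min}=14.6\ \MeV$ without them. Lattice QCD gives binding of order $100\ \MeV$\cite{Leskovec}, well inside the allowed region.

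The criterion of Section \ref{sec:Unbound} bears on the isovector $1^{++}$ channel. The $X(3872)$ data have been argued to require a virtual state $W_{c1}$, placed $8^{+8}_{-5}\ \MeV$\cite{Zhang24} or $13^{+10}_{-6}\ \MeV$\cite{Dias} below threshold. In the zero range approximation the central values correspond to $|a|=1.6$ and $1.2\ \fm$. For $R=1\ \fm$ both are well above the critical $0.57\ \fm$, and the smaller satisfies Equ.\ \ref{unbound} with $k=0.32\ \fm^{-1}$, so that the bottom analogue $W_{b1}$ would be bound by at least $1.3\ \MeV$. Yet the $Z_b$ line shapes and spin symmetry give a $W_{b1}$ which is virtual or above threshold\cite{BaruW}. No elastic, flavour independent force of range $1\ \fm$ can produce both such a scattering length and an unbound $W_{b1}$. Since those analyses include pions or inelastic channels, which Section \ref{sec:Unbound} omits, this indicates a tension between them rather than proving one.

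Finally we consider the breaking of flavour symmetry. If a finite-range force in bottom is $\nu$ times that in charm, then $H_b/\nu$ has the form of Equ.\ \ref{H} with reduced mass $\nu M_b$. Provided that $\nu\rho>1$ and that the bottom threshold splittings are at most $\nu$ times the charm ones, Equ.\ \ref{closed} gives
\be
E_b>\frac{(\nu\rho-1)\arctan^2\sqrt{\nu\rho-1}}{2M_bR^2}.
\ee
Weakening the force by $30\%$ leaves $3.9\ \MeV$ at $R=1\ \fm$. The bound disappears only at $\nu=1/\rho=0.36$, which is the $1/m_Q$ scaling of Ref.\ \cite{AlFiky}.

\section{Conclusions}
\label{sec:Conclusions}

The sensitivity to short distances found by Thomas and Close\cite{TC}, and explained by Baru et al.\cite{Baru19}, is one-sided once the charm state is used as input. A flavour independent core can make the bottom partner arbitrarily deep, but cannot make it arbitrarily shallow. For forces of finite range we have found the limit exactly. With pion exchange and a core of radius $1\ \fm$, the central values of the charm binding energies imply more than $6.5\ \MeV$ for the $X_b$ and more than $7.9\ \MeV$ for the exotic $BB^*$ state. These values lie below the estimates of Refs.\ \cite{Guo13,Chen26}, as they should, but do not depend on a choice of contact interaction or cutoff.

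The results are statements about the Hamiltonians of Equ.\ \ref{H}, not about QCD. They treat the pion in the static approximation and neglect the $D^*$ width and inelastic decays. They constrain the lowest molecular level, so they do not exclude an excited state near threshold. They also do not cover mixing with quarkonium, which acts in the meson channels as a force that depends on both energy and flavour. Such mixing may be important: the state listed as $\chi_{b1}(3P)$ has been proposed to be partly or mainly the $X_b$\cite{KarlinerRosner,Zhang26}, an assignment that respects our bound.

If instead the lowest $1^{++}$ molecular level in bottom were found within a few MeV of threshold, or were absent, no adjustment of a flavour independent core of this size could account for it. Within the static description, the $X(3872)$ would then have to owe its binding to a force that distinguishes charm from bottom, such as the coupling to $c\bar{c}$, or to an attraction of longer range than we have allowed.

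\appendix

\section{Estimates for the pion potential}
\label{sec:Estimates}

Without a form factor, $C=-4\pi\delta(\vect{r})+\mu^2Y$ and $T=\tau(x)/r^3$ with $x=|\mu|r$.

For $\mu^2>0$ we have $\tau=e^{-x}(3+3x+x^2)$ and $\tau'=-x(1+x)e^{-x}$, so that $|\tau-3|\le x^2/2$.

For $\mu^2<0$ we have $\tau=(3-x^2)\cos x+3x\sin x$ and $\tau'=x\cos x+x^2\sin x$. Then $|\tau'|\le x\sqrt{1+x^2}$, which gives
\be
|\tau-3|\le\tfrac13\left[(1+x^2)^{3/2}-1\right].
\ee
The right side is convex in $x^2$ and does not exceed $3x^2/2$ at $x=0$ or $x=4$, and hence in between. For $x\ge4$ we use $|\tau|\le\sqrt{x^4+3x^2+9}\le x^2+3$, so that $|\tau-3|\le x^2+6\le3x^2/2$. This proves Equ.\ \ref{CT} for a point source, with $T_0=3/r^3$.

The convolution preserves these bounds. The normalisation at the pion pole reads $\int\varrho\,\sinh(m_\pi r)/(m_\pi r)\,d^3r=1$. The average of $e^{-\mu r}/r$ over a shell of radius $r'$ is
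\be
\frac{\sinh(\mu r_<)\,e^{-\mu r_>}}{\mu\,r\,r'}\le\frac{\sinh\mu r'}{\mu r'}\,\frac{e^{-\mu r}}{r},
\ee
where $r_<$ and $r_>$ are the lesser and greater of $r$ and $r'$. So for $0\le\mu\le m_\pi$, including the Coulomb case $\mu=0$, convolution with $\varrho$ does not increase $e^{-\mu r}/r$. This gives the bounds on $C_1$.

The $\mu$-dependent part of the tensor term is
\be
T_1(r)=\int\varrho(|\vect{r}-\vect{r}'|)\,\frac{\tau(|\mu|r')-3}{r'^3}\,P_2(\hat{\vect{r}}\cdot\hat{\vect{r}}')\,d^3r' .
\ee
Since $|P_2|\le1$, the Coulomb case gives the bounds on $T_1$.

Lastly, $T_0$ is obtained from $Y=1/r$. By Gauss's law $T_0=3N(r)/r^3-4\pi\varrho(r)$, where $N(r)\le1$ is the integral of $\varrho$ over the ball of radius $r$. As $\varrho$ is non-increasing, $N(r)\ge4\pi r^3\varrho(r)/3$, and so $0\le T_0\le3/r^3$.

\section{Table of Results}
\label{sec:Table}

Table \ref{Table:Results} lists the quantities needed to check each bound. In every row $p(R)<0.34\ \fm^{-1}$, so the condition $\Gamma\ge\gamma_0+p(R)$ is satisfied.

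\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
\textbf{System} & $R$ & $\ell^2$ & $E_c$ & $\gamma_0$ & $k$ & $\Gamma$ & \textbf{Left} & \textbf{Right} & $\cE$ & $w(R)$ & $E_b>$ & $E_{\min}$ \\
\hline
$B\bar{B}^*$ & $1$ & $2/3$ & $0.10$ & $0$ & $0.60$ & $0.980$ & $1.324$ & $1.311$ & $7.05$ & $1.82$ & $5.3$ & $12.8$ \\
$B\bar{B}^*$ & $1$ & $2/3$ & $0.16$ & $0.054$ & $0.68$ & $1.064$ & $1.409$ & $1.404$ & $8.25$ & $1.82$ & $6.5$ & $13.3$ \\
$B\bar{B}^*$ & $1.4$ & $2/3$ & $0.16$ & $0.054$ & $0.52$ & $0.832$ & $0.960$ & $0.954$ & $5.03$ & $1.10$ & $4.0$ & $7.3$ \\
$B\bar{B}^*$ & $1.4$ & $2$ & $0.16$ & $0.054$ & $0.36$ & $0.690$ & $1.081$ & $1.069$ & $3.43$ & $1.10$ & $2.4$ & $7.3$ \\
\hline
$BB^*$ & $1$ & $2/3$ & $0.36$ & $0.11$ & $0.75$ & $1.147$ & $1.500$ & $1.495$ & $9.43$ & $1.82$ & $7.9$ & $14.6$ \\
\hline
\end{tabular}
\end{center}
\caption{Lower bounds on the bottom binding energy with pion exchange, rounded down. Energies are in MeV and other quantities in powers of fm. `Left' and `Right' are the two sides of Equ.\ \ref{test}. The last column is the optimal bound when there is no force beyond $R$ (Equ.\ \ref{Emin}).}
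\label{Table:Results}
\end{table}

\begin{thebibliography}{99}

\bibitem{Tornqvist} N.~A.~Tornqvist, Phys.\ Rev.\ Lett.\ {\bf 67}, 556 (1991); Z.\ Phys.\ C {\bf 61}, 525 (1994).
\bibitem{Suzuki} M.~Suzuki, Phys.\ Rev.\ D {\bf 72}, 114013 (2005).
\bibitem{Liu} Y.-R.~Liu, X.~Liu, W.-Z.~Deng and S.-L.~Zhu, Eur.\ Phys.\ J.\ C {\bf 56}, 63 (2008).
\bibitem{TC} C.~E.~Thomas and F.~E.~Close, Phys.\ Rev.\ D {\bf 78}, 034007 (2008), arXiv:0805.3653.
\bibitem{Baru15} V.~Baru et al., Phys.\ Rev.\ D {\bf 91}, 034002 (2015).
\bibitem{NV} J.~Nieves and M.~Pavon Valderrama, Phys.\ Rev.\ D {\bf 84}, 056015 (2011).
\bibitem{Guo13} F.-K.~Guo, C.~Hidalgo-Duque, J.~Nieves and M.~Pavon Valderrama, Phys.\ Rev.\ D {\bf 88}, 054007 (2013).
\bibitem{Chen26} Y.-K.~Chen, L.-Z.~Wen, L.~Meng and S.-L.~Zhu, arXiv:2611.01768.
\bibitem{AlFiky} M.~T.~AlFiky, F.~Gabbiani and A.~A.~Petrov, Phys.\ Lett.\ B {\bf 640}, 238 (2006).
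\bibitem{Alasiri} F.~Alasiri, E.~Braaten and R.~Bruschini, arXiv:2606.12309.
\bibitem{Scirpa} T.~Scirpa, arXiv:2610.07400.
\bibitem{Zhang26} Y.~Zhang, F.-K.~Guo, C.~Hanhart, A.~Nefediev and P.~P\"utz, arXiv:2610.19066.
\bibitem{Baru19} V.~Baru, E.~Epelbaum, J.~Gegelia, C.~Hanhart, U.-G.~Mei{\ss}ner and A.~V.~Nefediev, Eur.\ Phys.\ J.\ C {\bf 79}, 46 (2019), arXiv:1810.06921.
\bibitem{Dai} X.~Dai, S.~Jia, A.~Nefediev, J.~Nieves, C.~Shen and L.~Zhang, arXiv:2603.09315.
\bibitem{QuiggRosner} C.~Quigg and J.~L.~Rosner, Phys.\ Rept.\ {\bf 56}, 167 (1979).
\bibitem{Ader} J.-P.~Ader, J.-M.~Richard and P.~Taxil, Phys.\ Rev.\ D {\bf 25}, 2370 (1982).
\bibitem{Wigner} E.~P.~Wigner, Phys.\ Rev.\ {\bf 98}, 145 (1955).
\bibitem{Phillips} D.~R.~Phillips and T.~D.~Cohen, Phys.\ Lett.\ B {\bf 390}, 7 (1997).
\bibitem{CFKS} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch and B.~Simon, \emph{Schr\"odinger Operators} (Springer, 1987), Chapter 3.
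\bibitem{PDG} S.~Navas et al.\ (Particle Data Group), Phys.\ Rev.\ D {\bf 110}, 030001 (2024).
\bibitem{Bargmann} V.~Bargmann, Proc.\ Natl.\ Acad.\ Sci.\ USA {\bf 38}, 961 (1952).
\bibitem{Ji} T.~Ji, X.-K.~Dong, F.-K.~Guo, C.~Hanhart and U.-G.~Mei{\ss}ner, arXiv:2502.04458.
\bibitem{LHCb} R.~Aaij et al.\ (LHCb), Nature Commun.\ {\bf 13}, 3351 (2022).
\bibitem{Leskovec} L.~Leskovec, S.~Meinel, M.~Pflaumer and M.~Wagner, Phys.\ Rev.\ D {\bf 100}, 014503 (2019).
\bibitem{Zhang24} Z.-H.~Zhang et al., JHEP {\bf 08}, 130 (2024), arXiv:2404.11215.
\bibitem{Dias} J.~M.~Dias et al., arXiv:2409.13245.
\bibitem{BaruW} V.~Baru et al., arXiv:1901.10319.
\bibitem{KarlinerRosner} M.~Karliner and J.~L.~Rosner, Phys.\ Rev.\ D {\bf 91}, 014014 (2015).

\end{thebibliography}

\end{document}
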